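\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[A characterization of monotone heteroclinic solutions]{A characterization of monotone heteroclinic solutions to semilinear PDEs in cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for two cross-sectional solutions of a semilinear Dirichlet problem in a cylinder to be joined by a monotone heteroclinic: they must be exactly the minimizers of the energy in the order interval that they bound. The heteroclinic is unique up to translation, even among solutions which are only assumed to lie on one side of one of their limits. We also classify the bounded solutions which approach a given profile from one side, and we determine when they exist. The nonlinearity is only locally Lipschitz, and the limits may be arbitrarily degenerate. The main tool is a comparison principle in half-cylinders, which we derive from the Hamiltonian identity.
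\end{abstract}

\maketitle

\section{Introduction and main results}

Let $\omega\subset\R^{N-1}$, $N\ge2$, be a bounded smooth domain and let $\Omega=\omega\times\R$. Points of $\Omega$ are written $(x',t)$, and $u(t)$ stands for the function $u(\cdot,t)$. Given a locally Lipschitz function $f\colon\overline\omega\times\R\to\R$, we study classical solutions of
\begin{equation}\label{P}
\begin{cases}-\Delta u=f(x',u)&\text{in }\Omega,\\ u=0&\text{on }\partial\Omega.\end{cases}
\end{equation}
Smooth boundary data independent of $t$ reduce to this case by subtracting their harmonic extension. The solutions which do not depend on $t$ satisfy
\begin{equation}\label{S}
\begin{cases}-\Delta_{x'}\varphi=f(x',\varphi)&\text{in }\omega,\\ \varphi=0&\text{on }\partial\omega,\end{cases}
\end{equation}
and we call them \emph{profiles}. They are the bounded critical points of
\[
I(v)=\int_\omega\Big(\frac12|\nabla_{x'}v|^2-F(x',v)\Big)dx',\qquad F(x',s)=\int_0^sf(x',r)\,dr.
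\]
A \emph{heteroclinic} from a profile $\varphi_-$ to a different profile $\varphi_+$ is a solution of \eqref{P} such that $u(t)\to\varphi_\pm$ uniformly as $t\to\pm\infty$.

Heteroclinics in cylinders were constructed by Rabinowitz \cite{Ra94,Ra02} in a periodic setting. For $f=f(s)$ of class $C^1$, De Regibus and Ruiz \cite[Theorem 1.1]{DR} obtained a strictly increasing heteroclinic from $0$ to the least positive minimizer of $I$, under the assumptions
\begin{gather}
\text{$0$ is an isolated global minimizer of $I$ in $H^1_0(\omega)$},\tag{H1}\label{H1}\\
\text{$I$ has a positive global minimizer.}\tag{H2}\label{H2}
\end{gather}
Conversely, they showed that the limits of such a solution are stable and have the same energy. Gui, Ruiz, Xie and Xu \cite[Section 2]{GRXX} extended the existence result, in a strip, to any two consecutive global minimizers. These sufficient conditions are not necessary, and the necessary ones are not sufficient (see Section \ref{sec3}).

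Our main result closes this gap and also gives uniqueness. We write $[a,b]=\{v\in H^1_0(\omega):a\le v\le b\}$.

\begin{thm}\label{main}
Let $\varphi_-\ne\varphi_+$ be profiles. The following are equivalent.
\begin{enumerate}[\rm(a)]
\item There is a heteroclinic $u$ from $\varphi_-$ to $\varphi_+$ such that $u\ge\varphi_-$ in $\Omega$ or $u\le\varphi_+$ in $\Omega$.
\item There is a heteroclinic $u$ from $\varphi_-$ to $\varphi_+$ such that $u_t>0$ in $\Omega$.
\item $\varphi_-<\varphi_+$, and the set of minimizers of $I$ on $[\varphi_-,\varphi_+]$ is $\{\varphi_-,\varphi_+\}$.
\item $\varphi_-<\varphi_+$, $I(\varphi_-)=I(\varphi_+)$, and $I(\psi)>I(\varphi_-)$ for every profile $\psi$ with $\varphi_-<\psi<\varphi_+$.
\end{enumerate}
When they hold, any two solutions as in {\rm(a)} differ by a translation in $t$.
\end{thm}

The implication (c)$\Rightarrow$(b) follows the limit procedure of \cite{DR}. Its converse is related to the minimality of monotone solutions, due to Alberti, Ambrosio and Cabr\'e \cite{AAC}, and to the necessity of gap conditions studied by Matano and Rabinowitz \cite{MR}. For travelling fronts in cylinders, monotonicity and uniqueness go back to Berestycki and Nirenberg \cite{BN90,BN92} and Vega \cite{V1,V2}. To our knowledge, those arguments need information on the linearized equation at the limits, in the form of a sign condition or of an asymptotic expansion. Here the limits may be degenerate, and the linearization need not even exist.

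We replace such information by a comparison principle in half-cylinders which holds for every locally Lipschitz $f$ (Proposition \ref{comp}). The idea behind it is that two ordered solutions, which agree on a section and are nondecreasing there, cannot have the same Hamiltonian unless they coincide.

\subsection{Solutions approaching a given profile}
The same tool gives a description with no energy assumption and no prescribed limits. From now on we fix a point $p\in\omega$.

\begin{thm}\label{class}
Let $\varphi$ be a profile.
\begin{enumerate}[\rm(i)]
\item Let $u>\varphi$ be a bounded solution of \eqref{P} with $\inf_{t}u(p,t)=\varphi(p)$. Then, up to a translation and a reflection in $t$, we have $u(t)\to\varphi$ as $t\to-\infty$, and one of the following holds:
\begin{itemize}
\item $u_t>0$ in $\Omega$, so that $u$ is one of the heteroclinics of Theorem \ref{main};
\item $u$ is even in $t$, and $u_t>0$ for $t<0$.
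\end{itemize}
\item Let $\beta\in C^2(\overline\omega)$ satisfy $-\Delta_{x'}\beta\ge f(x',\beta)$ and $\beta>\varphi$ in $\omega$. A solution $u\le\beta$ as in {\rm(i)} exists if and only if $\varphi$ is a strict local minimizer of $I$ on $[\varphi,\beta]$ in the $H^1_0$ norm, and $I(v)\le I(\varphi)$ for some $v\in[\varphi,\beta]\setminus\{\varphi\}$.
\end{enumerate}
\end{thm}

This is the counterpart of the phase plane picture for $-u''=f(u)$; compare the one-dimensional criterion of Berestycki and Lions \cite{BL}. For the variational construction of connecting orbits with prescribed energy, see \cite{AMZ} and its references.

For global minimizers no ordering hypothesis on $u$ is needed.

\begin{cor}\label{glob}
Let $\varphi$ minimize $I$ in $H^1_0(\omega)\cap L^\infty(\omega)$. Then every bounded solution $u\not\equiv\varphi$ of \eqref{P} with $u(t)\to\varphi$ as $t\to-\infty$ is a strictly monotone heteroclinic. Up to translation, there is at most one increasing and at most one decreasing such solution.
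\end{cor}

In particular, under \eqref{H1} and \eqref{H2}, the solution of \cite{DR} and its translates are the only solutions with those limits. Moreover, if \eqref{H1} holds, then \eqref{H2} is necessary for the existence of a bounded positive solution which vanishes at one end.

\subsection{Strips, entire solutions and Euler flows}
In \cite{DR}, heteroclinics in a strip were used to produce bounded entire solutions without critical points which are not one-dimensional. These give steady Euler flows without stagnation points which are not shear flows, in contrast with the theorems of Hamel and Nadirashvili \cite{HN17,HN19} for flows whose speed is bounded away from zero. In Theorem \ref{strip} we determine explicitly all nonlinearities and all widths for which the required heteroclinic exists. For example, $f(s)=as+bs^3-s^5$ admits one if and only if $b>0$ and $16a+3b^2>0$.

\subsection{Organization of the paper}
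Section \ref{sec2} contains the comparison principle and the proofs of the two theorems. In Section \ref{sec3} we prove Corollary \ref{glob} and construct heteroclinics which are out of reach of \eqref{H1}. Strips are treated in Section \ref{sec4}.

\section{Proof of Theorems \ref{main} and \ref{class}}\label{sec2}

\subsection{Preliminaries}
For an interval $A$ we set $\Omega_A=\omega\times A$, and $\Omega_-=\Omega_{(-\infty,0]}$. Solutions, subsolutions and supersolutions in $\Omega_A$ are understood to belong to $C^1(\overline\omega\times A)$ and to vanish on $\partial\omega\times A$. The letter $L$ denotes a Lipschitz constant of $f$ on the range under consideration.

Let $e>0$ be the first Dirichlet eigenfunction of $\omega$, with $\max e=1$. Let $C^1_0$ be the space of functions in $C^1(\overline\omega)$ which vanish on $\partial\omega$. For $a,b\in C^1_0$ we write $a\ll b$ if $b-a\ge ce$ for some $c>0$. Since $|a|\le C\|a\|_{C^1}e$, this relation is open in $C^1_0$.

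Given a profile $\varphi$, we may replace $u$ by $u-\varphi$ and $f$ by $f(x',\varphi+s)-f(x',\varphi)$. This turns $I$ into $I(\varphi+\cdot)-I(\varphi)$. Hence \emph{we assume in this section that $f(x',0)=0$}, that $\varphi_-=0$ in Theorem \ref{main}, and that $\varphi=0$ in Theorem \ref{class}. We use the following standard facts.

\smallskip
\noindent(P1) \emph{Compactness.} Uniformly bounded solutions are bounded in $C^{2,\alpha}$ up to the lateral boundary, away from the ends of $A$. They are bounded in $C^{1,\alpha}$ up to an end if the data there are bounded in $C^2(\overline\omega)$: subtract the datum, reflect oddly and use $W^{2,q}$ estimates. In particular, if a bounded solution $u(t)$ converges as $t\to\pm\infty$, then the limit is a profile, the convergence holds in $C^2(\overline\omega)$, and $u_t(t)\to0$.

\smallskip
\noindent(P2) \emph{Strong comparison and Hopf's lemma.} Let $v\le w$ be a subsolution and a supersolution in $\Omega_A$, with $v\not\equiv w$. Then $v(t)\ll w(t)$ in the interior of $A$. If $v=w$ at an end of $A$, then $v_t\ne w_t$ at every point of $\omega$ there. If $u$ is a solution, then $u_t\in W^{2,q}_{loc}$ vanishes laterally and $|\Delta u_t|\le L|u_t|$. Thus $u_t\ge0$ implies that $u_t\equiv0$ or that $u_t(t)\gg0$ in the interior of $A$.

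\smallskip
\noindent(P3) \emph{Linear estimates.} Let $|\Delta z|\le L|z|$ in $\Omega_{(-R-1,R+1)}$, with $z=0$ laterally. Then $\|z\|_{C^{1,\alpha}(\overline\omega\times[-R,R])}\le C\sup|z|$. If $z\ge0$, the Harnack inequality up to the boundary \cite{BCN} and Hopf's barrier give
\[
C^{-1}z(p,0)\,e\le z(t)\le Cz(p,0)\,e\qquad\text{for }|t|\le R.
\]
Here $C$ depends only on $\omega,p,L,R$.

\smallskip
\noindent(P4) \emph{Hamiltonian identity} \cite{Gui,DR}. For a solution $u$ in $\Omega_A$, the quantity
\[
H(u)=I(u(t))-\frac12\int_\omega u_t(x',t)^2\,dx'
\]
does not depend on $t\in A$. Indeed, its derivative is $-\int_\omega(\Delta u+f(x',u))u_t\,dx'=0$. If $u(t)\to\psi$ at an infinite end, then $H(u)=I(\psi)$.

\smallskip
\noindent(P5) \emph{Truncation.} Let $\beta\in C^2(\overline\omega)$ satisfy $\beta>0$ and $-\Delta_{x'}\beta\ge f(x',\beta)$ in $\omega$. Set $\tilde f(x',s)=f(x',\min\{s_+,\beta(x')\})$, and let $\tilde I$ be the associated functional. Then $\tilde I=I$ on $[0,\beta]$. With $Pv=\min\{v_+,\beta\}$, testing the inequality for $\beta$ with $(v-\beta)_+$ gives
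\begin{equation}\label{trunc}
\tilde I(v)\ge I(Pv)+\frac12\int_\omega|\nabla_{x'}(v-Pv)|^2dx'\qquad\text{for }v\in H^1_0(\omega).
\end{equation}
So the minimizers of $I$ on $[0,\beta]$ are the global minimizers of $\tilde I$. They exist, and they are profiles.

\smallskip
The next lemma is the sliding method of Berestycki and Nirenberg \cite{BN91}.

\begin{lemma}\label{slide}
Let $v$ be a subsolution and $w$ a supersolution in $\Omega_{[t_1,t_2]}$. Assume that $v(t)\le w(t_2)$ and $v(t_1)<w(t)$ in $\omega$ for all $t\in(t_1,t_2]$. Then $v(s)\le w(t)$ whenever $t_1\le s\le t\le t_2$.
\end{lemma}

\begin{proof}
For $0<\tau<t_2-t_1$, let $z_\tau(t)=w(t)-v(t-\tau)$ in $\Omega_{[t_1+\tau,t_2]}$. It satisfies $\Delta z_\tau+cz_\tau\le0$ with $|c|\le L$. It is nonnegative on the boundary and positive on the left end.

The set of $\tau$ for which $z_\tau\ge0$ is relatively closed. By the maximum principle in sets of small measure, it contains all $\tau$ close to $t_2-t_1$. It is also open. Indeed, if $z_\tau\ge0$, then $z_\tau>0$ in the interior. For $\tau'$ close to $\tau$, the function $z_{\tau'}$ is then positive outside a set of small measure, and the same principle applies. Hence $z_\tau\ge0$ for all $\tau$.
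\end{proof}

\subsection{A comparison principle in half-cylinders}

\begin{lemma}\label{half}
Let $b\in C^2(\overline\omega)\cap C^1_0$ satisfy $b>0$ and $-\Delta_{x'}b\ge f(x',b)$ in $\omega$. There is a solution $U$ in $\Omega_-$ with $U(0)=b$, $0<U\le b$ and $U_t\ge0$, which has the following properties.
\begin{enumerate}[\rm(1)]
\item $U\le w$ for every positive supersolution $w$ in $\Omega_-$ with $w(0)\ge b$.
\item If $U(-\infty)=0$, then $I(b)>0$.
\item Assume $U(-\infty)=0$. Let $v_k$ be solutions in $\Omega_{[-n_k,0]}$ with $0\le v_k\le b$, $n_k\to\infty$ and $v_k(-n_k)\to0$ in $C^2(\overline\omega)$. Then $\limsup_kv_k\le U$.
\item $v\le U$ for every solution $v$ in $\Omega_-$ with $0\le v\le b$ and $v(-\infty)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $0$ is a solution and $b$ is a supersolution, there is a solution $U_n$ in $\Omega_{[-n,0]}$ with
\begin{equation}\label{Un}
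U_n(-n)=0,\qquad U_n(0)=b,\qquad 0\le U_n\le b.
\end{equation}
It is positive for $t>-n$. By Lemma \ref{slide}, it is nondecreasing in $t$ and lies below every $w$ as in (1). We let $U$ be the limit of a subsequence. This gives (1).

If $U(-\infty)=0$, then $H(U)=0$, and $U_t(0)>0$ by (P2). Hence $I(b)=\frac12\int_\omega U_t(0)^2>0$, which is (2).

To prove (3), take a solution $Z_k$ in $\Omega_{[-n_k,0]}$ with
\[
Z_k(-n_k)=v_k(-n_k),\qquad Z_k(0)=b,\qquad v_k\le Z_k\le b.
\]
Evaluating the Hamiltonian at $t=-n_k$, we find $H(Z_k)\le I(v_k(-n_k))\to0$. Let $Z$ be any subsequential limit of $Z_k$. It is a positive solution in $\Omega_-$ with $Z(0)=b$ and $H(Z)\le0$. By (1) we have $U\le Z\le b$, with equality at $t=0$. Therefore
\[
0\le Z_t(0)\le U_t(0).
\]
On the other hand, $H(Z)\le0=H(U)$ means that $\int_\omega Z_t(0)^2\ge\int_\omega U_t(0)^2$. So $Z_t(0)=U_t(0)$, and $Z\equiv U$ by (P2). Thus $Z_k\to U$, and (3) follows.

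If $U(-\infty)=0$, then (4) is a special case of (3). Otherwise $U(-\infty)\gg0$. Then $v(-n)<U(t)$ for all $t\le0$ once $n$ is large, and Lemma \ref{slide} gives $v\le U$ in $\Omega_{[-n,0]}$.
\end{proof}

We shall need this lemma for data $b$ which are not supersolutions, and for this we penalize $f$. Suppose that $b\in C^2(\overline\omega)\cap C^1_0$ satisfies $|\Delta_{x'}b|\le Ce$ and $b\ge2\delta e$ for some $\delta>0$. Set
\begin{equation}\label{pen}
g(x',s)=f(x',s)-K\big(s-b(x')+\delta e(x')\big)_+.
\end{equation}
Then $g\le f$, with equality for $s\le b-\delta e$, and in particular for $s\le\delta e$. Since $|f(x',b)|\le Ce$ as well, we can fix $K$ so large that
\[
-\Delta_{x'}b\ge f(x',b)-K\delta e=g(x',b).
\]
So Lemma \ref{half} applies to $g$ and $b$. Note that supersolutions for $f$ are supersolutions for $g$.

\begin{prop}\label{comp}
Let $v\ge0$ be a solution in $\Omega_-$ with $v(-\infty)=0$, and let $w>0$ be a supersolution in $\Omega_-$.
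\begin{enumerate}[\rm(1)]
\item Assume that $v(t)+3\delta e\le w(0)$ for some $\delta>0$ and all $t\le0$. Then there is a positive function $U$, nondecreasing in $t$, with $v\le U\le w$. If $w(-\infty)=0$, then $U$ is a solution in $\Omega_{(-\infty,T]}$ for some $T$.
\item If $v_t>0$ for $t<0$ and $v(0)\le w(0)$, then $v\le w$ in $\Omega_-$.
\end{enumerate}
\end{prop}

\begin{proof}
The smooth functions which vanish on $\partial\omega$ and whose Laplacian has compact support in $\omega$ are dense in $W^{2,q}\cap W^{1,q}_0(\omega)$ for $1<q<\infty$, hence in $C^1_0$. Choose such a function $b$ with $w(0)-\delta e\le b\le w(0)$. Then $b\ge v+2\delta e$.

Let $g$ be given by \eqref{pen}, and let $U$ be given by Lemma \ref{half} for $g$ and $b$. For the nonlinearity $g$, the function $v$ is a solution and $w$ is a supersolution. Hence $v\le U\le w$. If $w(-\infty)=0$, then $U(t)\to0$ in $C^1_0$. So $U(t)\le\delta e$ near $-\infty$, and there $g(x',U)=f(x',U)$. This proves (1).

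In case (2) we have $v(-\eps)\ll v(0)$ for all $\eps>0$. We apply (1) to $v(\cdot-\eps)$ and let $\eps\to0$.
\end{proof}

\subsection{Monotonicity}
We first show that a positive solution which tends to zero is eventually monotone.

\begin{lemma}\label{tail}
Let $u>0$ be a solution of \eqref{P} with $u(-\infty)=0$. Then $u_t(t)\gg0$ for all $t$ near $-\infty$.
\end{lemma}

\begin{proof}
Choose $\tau>0$ such that $u(t-\tau)\le u(0)/2$ for all $t\le0$. We apply Proposition \ref{comp}(1) with $v=u(\cdot-\tau)$ and $w=u$. Near $-\infty$ we obtain a solution $U$ such that
\[
U(t)\le u(t)\le U(t+\tau),
\]
and $U_t(t)\gg0$ by (P2). Consequently
\[
a=\sup\{c\in\R:\ U(t+c)\le u(t)\text{ for all $t$ near }-\infty\}\in[0,\tau].
\]
Set $V=U(\cdot+a)$ and $\mu(t)=V_t(p,t)>0$. By (P3), for $t$ near $-\infty$,
\begin{equation}\label{mu}
C^{-1}\mu(t)e\le V_t(t+s)\le C\mu(t)e\qquad\text{for }|s|\le4.
\end{equation}

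Fix $\eps\in(0,1)$. By the definition of $a$, the function $z=u-V(\cdot-\eps)$ is nonnegative near $-\infty$. Moreover, the inequality $V(t+\eps)\le u(t)$ fails on \emph{every} section near $-\infty$. Otherwise Proposition \ref{comp}(2) would extend it to all earlier sections, against the definition of $a$. So for each such $t$ there is $x'\in\omega$ with
\[
z(x',t)<V(x',t+\eps)-V(x',t-\eps)\le C\eps\mu(t)e(x').
\]
By (P3) we get $0\le z\le C\eps\mu(t)$ in $\Omega_{[t-3,t+3]}$, with $C$ independent of $\eps$ and $t$. Since $\eps$ is arbitrary, this and \eqref{mu} give
\[
\sup_{\Omega_{[t-3,t+3]}}|u-V|=o(\mu(t))\qquad\text{as }t\to-\infty.
\]

Applying (P3) to $u-V$, we find $|u_t-V_t|=o(\mu(t))$ in $\Omega_{[t-2,t+2]}$. In particular $u_t$ and $V_t$ are $O(\mu(t))$ there. Applying (P3) to each of them, we see that $u_t(t)$ and $V_t(t)$ are $O(\mu(t))$ in $C^{1,\alpha}(\overline\omega)$. By interpolation, $\|u_t(t)-V_t(t)\|_{C^1}=o(\mu(t))$. Now \eqref{mu} yields $u_t(t)\ge(C^{-1}-o(1))\mu(t)e$.
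\end{proof}

\begin{lemma}\label{liminf}
Let $u>0$ be a bounded solution of \eqref{P} with $u(p,t_k)\to0$ for some $t_k\to-\infty$. Then $u(-\infty)=0$.
\end{lemma}

\begin{proof}
By (P3) and (P1), $u(\cdot+t_k)\to0$ in $C^2_{loc}(\overline\Omega)$. Hence $H(u)=0$. Choose $\delta>0$ with $b:=2\delta e\le u(0)$. Let $g$ be as in \eqref{pen}, and let $U$ be given by Lemma \ref{half} for $g$ and $b$. Since $U\le u$ and $U$ is monotone, $U(-\infty)=0$. Fix $S>0$ with $U(-S)\le\delta e$, so that $U$ solves the original equation for $t\le-S$.

Suppose that the conclusion fails. By (P3) we can choose $0<\eta<\limsup_{t\to-\infty}u(p,t)$ so small that $u(p,t)\le\eta$ implies $u(t)\le\delta e$. For large $k$, let $c_k$ be the first time after $t_k$ at which $u(p,\cdot)=\eta$. Then $c_k-t_k\to\infty$.

Along a subsequence, $v_k=u(\cdot+c_k)$ converges to a solution $v$ of \eqref{P}, which is positive because $v(p,0)=\eta$. In $\Omega_{[t_k-c_k,0]}$ we have $v_k\le\delta e$, so $v_k$ is a solution for $g$ there. Lemma \ref{half}(3) gives $v\le U$ in $\Omega_-$, and so $v(-\infty)=0$. By Lemma \ref{tail}, there is $R$ with $v_t(-R)\gg0$ and $v(-R)\ll U(-S)$. Taking $T=c_k-R$ with $k$ large, we get
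\[
u_t(T)\ge0,\qquad u(T)\le U(-S).
\]

Both $u$ and $U(\cdot-T-S)$ are supersolutions of the problem in $\Omega_{[-n,T]}$ with data $0$ at $-n$ and $u(T)$ at $T$. So the minimal nonnegative solution of that problem exists and lies below both. Letting $n\to\infty$, we obtain a solution $Y\le u$ in $\Omega_{(-\infty,T]}$ with $Y(T)=u(T)$ and $Y(-\infty)=0$. Then $Y_t(T)\ge u_t(T)\ge0$ and $H(Y)=0=H(u)$. Therefore $Y_t(T)=u_t(T)$, and $Y\equiv u$ by (P2). Thus $u(-\infty)=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}{\rm(i)}]
The infimum is not attained. After a reflection, Lemmas \ref{liminf} and \ref{tail} therefore give $u(-\infty)=0$ and
\[
\lambda^*=\sup\{\lambda:\ u_t>0\text{ in }\Omega_{(-\infty,\lambda)}\}>-\infty.
\]
If $\lambda^*=+\infty$, we are in the first case. Otherwise we translate so that $\lambda^*=0$, and we use moving planes.

Let $z_\lambda(t)=u(2\lambda-t)-u(t)$. Proposition \ref{comp}(2), with $v=u$ and $w(t)=u(-t)$, shows that $z_0\ge0$ in $\Omega_-$. If $z_0\equiv0$, we are in the second case. If not, $z_0(t)\gg0$ for $t<0$. For all small $\lambda\ge0$ we then have $z_\lambda(-1)\gg0$ and $z_\lambda(\lambda)=0$, and $z_\lambda>0$ in $\Omega_{(-1,\lambda)}$ outside a set of small measure. Hence $z_\lambda\ge0$ in $\Omega_{(-1,\lambda)}$, and Hopf's lemma gives $u_t(\lambda)>0$. This contradicts $\lambda^*=0$.
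\end{proof}

\subsection{Existence and uniqueness}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (b) implies (a).

(a)$\Rightarrow$(b). If $u\ge\varphi_-$, then $u>\varphi_-$ by (P2). Since the two limits differ, Theorem \ref{class}(i) gives $u_t>0$. If $u\le\varphi_+$, we argue with $-u(x',-t)$ and the nonlinearity $-f(x',-s)$. Thus every solution as in (a) is strictly increasing.

(b)$\Rightarrow$(d). We have $\varphi_+>0$ and $I(\varphi_+)=H(u)=I(0)=0$. Let $0<\psi<\varphi_+$ be a profile. Since $\psi\ll\varphi_+$, we may assume that $u(0)\ge\psi$. Apply Lemma \ref{half} with $b=\psi$. By (1), $U\le u$, so $U(-\infty)=0$. By (2), $I(\psi)>0$.

(d)$\Rightarrow$(c). By (P5) and (P2), a minimizer on $[0,\varphi_+]$ is $0$, or $\varphi_+$, or a profile strictly between them. The last case is excluded by (d).

(c)$\Rightarrow$(b). We argue as in \cite{DR}. Take the nondecreasing solutions $U_n$ of \eqref{Un} with $b=\varphi_+$. They satisfy $H(U_n)\le I(0)=0$. Choose $t_n$ with $U_n(p,t_n)=\varphi_+(p)/2$. A subsequence of $U_n(\cdot+t_n)$ converges to a nondecreasing solution $u$ in $\Omega_A$, where $A\ni0$ is an unbounded closed interval, and
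\[
0\le u\le\varphi_+,\qquad u(p,0)=\varphi_+(p)/2,\qquad H(u)\le0.
\]
At an infinite end of $A$, $u$ tends to a profile $\psi$ with $I(\psi)=H(u)$. By (c), $H(u)=0$ and $\psi\in\{0,\varphi_+\}$. At a finite end, $u$ would equal $0$ or $\varphi_+$, with $u_t\neq0$ by (P2), and this would give $H(u)<0$. Hence $A=\R$. The value of $u(p,0)$ forces the limits to be $0$ and $\varphi_+$, and $u_t>0$ by (P2).

\emph{Uniqueness.} Let $u$ and $\tilde u$ be as in (b). Since $0\ll u(0)\ll\varphi_+$, there is a least $\tau$ with $\tilde u(\tau)\ge u(0)$. We translate $\tilde u$ so that $\tau=0$. Proposition \ref{comp}(2) gives $u\le\tilde u$ for $t\le0$. We apply it again to
\[
v(t)=\varphi_+-\tilde u(-t),\qquad w(t)=\varphi_+-u(-t),
\]
with the nonlinearity $f(x',\varphi_+)-f(x',\varphi_+-s)$. This gives $u\le\tilde u$ for $t\ge0$. If $u\not\equiv\tilde u$, then $u(0)\ll\tilde u(0)$, which contradicts the minimality of $\tau$.
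\end{proof}

\begin{proof}[Proof of Theorem \ref{class}{\rm(ii)}]
We use $\tilde f$ and $\tilde I$ from (P5), and write $\|\cdot\|_2$ for the norm of $L^2(\omega)$. Consider the condition
\begin{equation}\label{loc}
\text{there is $r>0$ such that $I(v)>0$ for all $v\in[0,\beta]$ with $0<\|v\|_2\le r$.}
\end{equation}

\emph{Step 1: if \eqref{loc} fails, then for each $r>0$ there is $v_r\in[0,\beta]\setminus\{0\}$ with $I(v_r)\le0$, $\|\nabla v_r\|_2\le Cr$ and $v_r\le Cre$.}

In this case $\tilde I$ has a nonzero minimizer $v_r$ on $\{\|v\|_2\le r\}$, and $v_r\in[0,\beta]$ by \eqref{trunc}. It solves $-\Delta_{x'}v_r+\kappa v_r=f(x',v_r)$ with a multiplier $\kappa\ge0$. So $-\Delta_{x'}v_r\le Lv_r$, and testing with $v_r$ gives the gradient bound. If $G$ is the Dirichlet Green operator of $\omega$, then $v_r\le(LG)^jv_r$ for every $j$. For large $j$, $G^j$ is bounded from $L^2(\omega)$ to $C^1_0$, and this gives the pointwise bound.

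It follows that \eqref{loc} is equivalent to strict local minimality in the $H^1_0$ norm.

\emph{Step 2: necessity.}

Let $u\le\beta$ be normalized as in (i), so that $H(u)=0$. Take $v=u(+\infty)$ in the first case and $v=u(0)$ in the second. Then $v\ne0$ and $I(v)=0$.

Next choose $\delta>0$ with $b:=2\delta e\le u(0)$. Let $g$ be as in \eqref{pen}, with functional $I_g$. A nonzero minimizer $\psi$ of $I_g$ on $[0,b]$ would be a positive profile for $g$. Parts (1) and (2) of Lemma \ref{half}, applied to $g$, $\psi$ and $w=u$, would give $I_g(\psi)>0=I_g(0)$, which is absurd. So $0$ is the only minimizer, and $I(v)=I_g(v)>0$ for all nonzero $v\in[0,\delta e]$. By Step 1, \eqref{loc} holds.

\emph{Step 3: sufficiency.}

Let $r$ be as in \eqref{loc}. Suppose first that $\min_{[0,\beta]}I=0$. The nonzero minimizers are profiles with $\|v\|_2>r$, so they form a nonempty compact subset of $C^1_0$. One of least $L^2$ norm satisfies (c), and Theorem \ref{main} applies.

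Suppose now that $I(\psi)<0$ for some $\psi\in[0,\beta]$. On $H^1_0(\Omega_{(-n,n)})$ consider
\[
J_n(v)=\int_{-n}^n\Big(\frac12\|v_t(t)\|_2^2+\tilde I(v(t))\Big)dt.
\]
It satisfies the Palais--Smale condition, because $\tilde f$ is bounded. For large $n$ it is negative at $\min\{1,n-|t|\}\psi$. By \eqref{trunc} and \eqref{loc}, $\tilde I\ge0$ on $\{\|v\|_2\le r\}$. Hence $J_n\ge0$ where the continuous function $v\mapsto\max_t\|v(t)\|_2$ is at most $r$, and $J_n\ge r^2/(4n)$ where it equals $r$.

The mountain pass theorem gives a critical point $u_n$ with $J_n(u_n)>0$. Testing with $(u_n)_-$ and $(u_n-\beta)_+$ shows that $0\le u_n\le\beta$. So $u_n$ is a positive solution for $f$. By moving planes in the bounded domain $\Omega_{(-n,n)}$ \cite{BN91}, $u_n$ is even in $t$ and increasing for $t<0$. Therefore
\[
I(u_n(0))=H(u_n)=-\tfrac12\|\partial_tu_n(-n)\|_2^2<0,
\]
and so $\|u_n(0)\|_2>r$. Moreover,
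\[
0<J_n(u_n)=2nH(u_n)+\int_{-n}^n\|\partial_tu_n\|_2^2\,dt\le2nH(u_n)+2\|\partial_tu_n\|_\infty\int_\omega\beta\,dx'.
\]
By (P1), it follows that $H(u_n)\to0$.

Choose $t_n\in(-n,0)$ with $\|u_n(t_n)\|_2=r$. A subsequence of $u_n(\cdot+t_n)$ converges to a solution $0\le u\le\beta$ in some $\Omega_A$ with $A\supset[0,\infty)$. It is nondecreasing for $t\le0$, with $\|u(0)\|_2=r$ and $H(u)=0$. A finite left end would give $H(u)<0$ by (P2). So $A=\R$ and $u>0$. The profile $u(-\infty)$ has zero energy and $L^2$ norm at most $r$, so it vanishes by \eqref{loc}.
\end{proof}

\section{On the role of (H1) and (H2)}\label{sec3}

We first show what global minimality adds to the previous results.

\begin{proof}[Proof of Corollary \ref{glob}]
We may assume that $\varphi=0$, so that $I\ge0$. Set
\[
V(x',t)=\sup_{s\le t}u(x',s),\qquad M(x')=\sup_{s\in\R}u(x',s).
\]
The function $V$ is a supremum of translates of $u$. So it is a Lipschitz weak subsolution which vanishes on $\partial\Omega$, and it is nondecreasing in $t$. For $h>0$ let $D_hV=(V(t+h)-V(t-h))/(2h)\ge0$. Testing with $\eta(t)D_hV$, where $0\le\eta\in C_c^\infty(\R)$, we get
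\[
\int_\Omega\Big(\frac{\eta(t)-\eta(t+h)}{2h}\nabla V(t)\cdot\nabla V(t+h)+\eta'V_tD_hV-\eta f(x',V)D_hV\Big)dx\le0.
\]
Letting $h\to0$, we find $\int_\R\eta'E\,dt\ge0$, where $E(t)=I(V(t))-\frac12\|V_t(t)\|_2^2$. So $E$ agrees a.e.\ with a nonincreasing function.

As $t\to-\infty$, $V(t)\to0$ in $W^{1,\infty}(\omega)$. Hence $E\le0$ a.e. Also $\int_\Omega V_t^2\le C\int_\Omega V_t<\infty$. So $I(V(t_j))\le o(1)$ along some sequence $t_j\to+\infty$, and $I(M)\le0$ by weak lower semicontinuity. Thus $M$ is a minimizer, hence a profile.

Since $u$ depends on $t$, we have $u<M$ by (P2), while $\sup_tu(p,t)=M(p)$. We apply Theorem \ref{class}(i) to $-u$ and $-M$. Either $u$ is a strictly monotone heteroclinic, or there is $t_0$ with $u_t(t_0)=0$ and $u\ge u(t_0)$. In the second case $I(u(t_0))=H(u)=0$. Then $u(t_0)$ is a profile touching $u$ from below, which contradicts (P2).

Finally, let two increasing solutions have limits $\varphi_1,\varphi_2>0$ at $+\infty$. Then
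\[
I(\min\{\varphi_1,\varphi_2\})+I(\max\{\varphi_1,\varphi_2\})=I(\varphi_1)+I(\varphi_2)=0.
\]
So $\min\{\varphi_1,\varphi_2\}$ is a positive minimizer. By Theorem \ref{main}(c), it equals both $\varphi_1$ and $\varphi_2$, and the two solutions are translates. The decreasing case is symmetric.
\end{proof}

One might hope to reduce condition (c) to \eqref{H1} by changing $f$ outside the range of the solution. The next example shows that this is not possible.

\begin{prop}\label{dumb}
Let $N\ge3$. There are a smooth domain $\omega$, a smooth $f=f(s)$, and two increasing heteroclinics from $0$ to distinct profiles $\varphi_1,\varphi_2$ with the same maximum $m$. Consequently, \eqref{H1} fails for every locally Lipschitz nonlinearity which agrees with $f$ on $[0,m]$.
\end{prop}

\begin{proof}
Write $x'=(x_1,y)\in\R\times\R^{N-2}$. Let $\omega\subset B_5(0)$ be a smooth domain, symmetric in $x_1$, which contains the unit ball $B$ centered at $(-3,0)$ and satisfies
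\[
\omega\cap\{|x_1|<1\}=\{|x_1|<1,\ |y|<\eps\}.
\]
Fix $h\in C^\infty_c((1,2))$ with $0\le h\le1$ and $h\not\equiv0$, and let $I_\lambda$ correspond to $f=\lambda h$. Fix $\Lambda$ so large that $I_\Lambda$ has a negative minimum on $H^1_0(B)$, attained at some $\zeta\ge0$.

Let $\chi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-\eta]$ and to $0$ on $[0,\infty)$. Let $\beta$ solve $-\Delta_{x'}\beta=\Lambda\chi(x_1)$ with $\beta=0$ on $\partial\omega$. By the maximum principle, $\zeta\le\beta\le C_0$, with $C_0$ independent of $\eps,\eta\in(0,1)$. Comparison in the neck gives
\[
\beta\le C_0x_1^2+(C_0+\Lambda)(\eps^2-|y|^2)\qquad\text{for }|x_1|<1.
\]
Since $\beta$ is harmonic for $x_1>0$, we can fix $\eps$ and $\eta$ so small that $\beta<1$ for $x_1\ge-\eta$. Then $-\Delta_{x'}\beta\ge\lambda h(\beta)$ for all $0\le\lambda\le\Lambda$.

We now select a critical parameter, as in \cite[Section 3]{DR}. Let
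\[
\lambda^*=\sup\{\lambda\ge0:\ I_\lambda\ge0\text{ on }[0,\beta]\}<\Lambda.
\]
For $\lambda\in(\lambda^*,\Lambda]$, the minimizers of $I_\lambda$ on $[0,\beta]$ are nonzero profiles. Every nonzero profile exceeds $1$ somewhere, since otherwise it would be harmonic. Letting $\lambda\downarrow\lambda^*$, we see that the nonzero minimizers of $I_{\lambda^*}$ on $[0,\beta]$ form a nonempty compact set, at level $0$. One of least $L^2$ norm, $\varphi_1$, satisfies Theorem \ref{main}(c) for $f=\lambda^*h$. So does its mirror image $\varphi_2$. They differ, because $\varphi_1$ exceeds $1$ only where $x_1<0$. The last assertion follows from Corollary \ref{glob}.
\end{proof}

\begin{rmks}
Let $f$ be odd and satisfy \eqref{H1} and \eqref{H2}, as in \cite[Section 3]{DR}. Let $\varphi$ be the least positive minimizer.
\begin{enumerate}[$\bullet$]
\item The profiles $-\varphi<\varphi$ are stable and have the same energy. Yet, by Corollary \ref{glob} and Theorem \ref{main}, no heteroclinic of any kind joins them.
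\item For $\omega=(0,1)$, the odd reflection of the increasing heteroclinic is a heteroclinic in $(-1,1)\times\R$ for which $u_t$ changes sign. So the one-sided hypothesis in Theorem \ref{main}(a) cannot simply be deleted. We do not classify heteroclinics which cross both of their limits. By Corollary \ref{glob}, those limits are never global minimizers.
\end{enumerate}
\end{rmks}

\section{Applications}\label{sec4}

Let $f=f(s)$ be locally Lipschitz, with $f(0)=0$. On the set
\[
\mathcal R=\{s>0:\ F(s)>F(r)\text{ for all }r\in[0,s)\}
\]
we define
\[
T(s)=\int_0^s\frac{dr}{\sqrt{2(F(s)-F(r))}}\in(0,\infty],\qquad Q(s)=\frac1{F(s)}\int_0^s\sqrt{2(F(s)-F(r))}\,dr.
\]
Here $T$ is the classical time map. Ji \cite[Lemma 3.1]{Ji} used it, together with the energy formula below, to verify \eqref{H1} and \eqref{H2} for a class of positive reactions. Theorem \ref{main} turns these quantities into an exact criterion.

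\begin{thm}\label{strip}
Let $\ell,s>0$. The strip $(-\ell,\ell)\times\R$ carries a positive heteroclinic $u$ with $u(-\infty)=0$ and $\sup u=s$ if and only if
\begin{equation}\label{crit}
s\in\mathcal R,\qquad T(s)=Q(s)=\ell,\qquad Q(r)>\ell\quad\text{for all }r\in\mathcal R\cap(0,s).
\end{equation}
This solution is strictly increasing in $t$ and unique up to translation.
\end{thm}

\begin{proof}
By phase plane analysis, a positive profile $\varphi_s$ with maximum $s$ exists exactly when $s\in\mathcal R$ and $T(s)=\ell$. It is unique and even, and $\frac12(\varphi_s')^2+F(\varphi_s)=F(s)$. Hence
\[
I(\varphi_s)=\int_{-\ell}^\ell\big((\varphi_s')^2-F(s)\big)dx'=2F(s)\big(Q(s)-\ell\big).
\]
So \eqref{crit} implies condition (d) of Theorem \ref{main} for $0$ and $\varphi_s$.

Conversely, suppose that the heteroclinic exists. By Theorem \ref{main} it increases to $\varphi_s$, and (c) holds. In particular $s\in\mathcal R$ and $T(s)=Q(s)=\ell$. Given $r\in\mathcal R\cap(0,s)$, define $y$ on $[-\ell,0]$ by
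\[
y(-\ell)=0,\qquad y'=\sqrt{2(F(r)-F(y))},
\]
keeping $y$ constant once it reaches $r$. Extend $y$ evenly. Since $\varphi_s$ reaches each level before $y$ does, $y\in[0,\varphi_s]\setminus\{0,\varphi_s\}$. By (c),
\[
0<I(y)=2\int_{-\ell}^0\big((y')^2-F(r)\big)dx'\le2F(r)\big(Q(r)-\ell\big).
\]
This proves \eqref{crit}. Uniqueness follows from Theorem \ref{main}.
\end{proof}

Suppose that $f$ is odd and \eqref{crit} holds. As in \cite[Section 4]{DR}, repeated odd reflection extends $u$ to a bounded solution in $\R^2$ which is not one-dimensional. It has no critical points, by monotonicity inside each strip and by Hopf's lemma on the lines of reflection. Then $\nabla^\perp u$ is a bounded steady Euler flow without stagnation points which is not a shear flow. Condition \eqref{crit} describes all the cases in which this construction is available. It does not exclude entire solutions without critical points of a different type.

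\begin{cor}
Let $f(s)=as+bs^3-s^5$ with $a,b\in\R$. Some strip carries a positive heteroclinic starting from $0$ if and only if $b>0$ and $16a+3b^2>0$.
\end{cor}

\begin{proof}
If $b\le0$, every nonzero profile satisfies $I(\varphi)=\int(\frac b4\varphi^4-\frac13\varphi^6)<0$, so there is no such heteroclinic. If $b>0$ and $16a+3b^2\le0$, then $F\le0$ and $\mathcal R$ is empty.

In the remaining case $\mathcal R=(s_0,s_1]$, where $s_1$ is the largest zero of $f$. Here $s_0=0$ if $a\ge0$, and $s_0$ is the first positive zero of $F$ if $a<0$. On $(s_0,s_1)$ we have $f>0$ and $(FQ)'=fT$, that is, $Q'=f(T-Q)/F$.

Since $T\to\infty$ at $s_1$, the function $Q$ is strictly increasing near $s_1$. If $a<0$, then $Q\to\infty$ at $s_0$. If $a\ge0$, then $f(s)/s$ is strictly increasing near $0$, so $T$ is strictly decreasing there. As $Q(s)$ is a weighted average of $T$ over $(0,s)$, we get $Q>T$, and so $Q'<0$ near $0$. In both cases the minimum points of $Q$ form a nonempty compact subset of $(s_0,s_1)$. The smallest one satisfies \eqref{crit} with $\ell=\min Q$.
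\end{proof}

\end{document}
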